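\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\T}{\mathscr T}
\newcommand{\K}{\mathscr K}
\newcommand{\mc}{\mathcal}
\newcommand{\arc}[1]{\xrightarrow{\,#1\,}}
\newcommand{\tri}[1]{\langle #1 \rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\numberwithin{equation}{section}

\title{The diameter of the flip graph of the product of\\ a tetrahedron and a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Liu, any two triangulations of $\Delta^3\times\Delta^{n-1}$ are joined by a sequence of flips. We show that $O(n^5)$ flips always suffice and that $\Omega(n^4)$ flips are sometimes needed. We also show that flips on circuits with eight elements, the largest possible, cannot be avoided once $n\ge 108$.
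\end{abstract}

\section{Introduction}

Triangulations of a product of two simplices describe fine mixed subdivisions of dilated simplices and generic arrangements of tropical hyperplanes; see \cite{DRS,DS,San05}. The \emph{flip graph} has these triangulations as its vertices and the flips between them as its edges.

Santos \cite{San05} proved that the flip graph of $\Delta^2\times\Delta^{n-1}$ is connected and has diameter $\Theta(n^2)$. Liu \cite{Liu1} proved connectivity for $\Delta^3\times\Delta^{n-1}$, and then showed \cite{Liu2} that it fails for $\Delta^4\times\Delta^{n-1}$ when $n$ is large. The tetrahedron is thus the last case in which one can ask for the diameter for all $n$. The proof in \cite{Liu1} is an algorithm made of nested loops of polynomial length, but no bound is stated there, and we know of no later work on the diameter.

For the triangle, the diameter has the same order as the number of maximal simplices in a triangulation. For the tetrahedron that number is $\binom{n+2}{3}$. We show that the diameter grows faster, and we determine it up to a factor of order $n$.

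\begin{thm}\label{main}
The diameter of the flip graph of $\Delta^3\times\Delta^{n-1}$ is at least $\lfloor n/108\rfloor^4$ and at most $O(n^5)$.
\end{thm}

We do not close the gap between the two bounds. Every flip in $\Delta^3\times\Delta^{n-1}$ is supported on a circuit with four, six or eight elements, and the lower bound follows from a statement about the last kind alone.

\begin{thm}\label{lower}
There are two triangulations of $\Delta^3\times\Delta^{n-1}$ such that every sequence of flips between them contains at least $\lfloor n/108\rfloor^4$ flips on circuits with eight elements. In particular, for $n\ge108$ the flips on smaller circuits do not connect the flip graph.
\end{thm}

The upper bound builds on Phase~I of Liu's algorithm. We keep its goal, its division into three cases, and the quasiorder that selects the next circuit, and our auxiliary flips are variants of Liu's. The additions are a count of the flips, in which those that are hardest to count are paid for by a potential function, and the observation that running Phase~I twice can replace the other two phases.

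For the lower bound we construct a family of simplices, each of which is protected from small flips by other members of the family. Arguments of this kind go back to Santos \cite{San00}. From \cite{Liu2} we take the idea of using parallel copies of the edges of the tetrahedron, and of refining a regular subdivision differently in different cells. The family itself is new. It has to withstand flips that involve the rest of the product, and by Liu's theorem it cannot withstand all of them.

Section~2 recalls the combinatorics of the product and of flips. Section~3 collects the tools. Sections~4 and~5 prove the upper and the lower bound.

\section{Triangulations of $\Delta^3\times\Delta^{n-1}$}

\subsection{Forests and cycles}

The facts in this subsection are standard; see \cite{DRS}. We identify the vertices of $\Delta^3\times\Delta^{n-1}$ with the edges of the complete bipartite graph $K_{4,n}$. The vertices $1,2,3,4$ of this graph are \emph{rows}, the other $n$ vertices are \emph{columns}, and $ih$ is the edge joining row $i$ to column $h$. A subgraph is identified with its set of edges. A path is also written as its sequence of vertices.

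The simplices are the forests. We regard a triangulation $\T$ as the set of all its simplices; the maximal ones are spanning trees. The faces of the product are the sets $I\times J$, where $I$ is a set of rows and $J$ a set of columns, and $\T$ restricts to a triangulation of each face. The circuits are the cycles. The two \emph{halves} $X^+$ and $X^-$ of a circuit $X$ are its two perfect matchings, and they never both belong to $\T$. The \emph{order} of $X$ is its number of rows, which is $2$, $3$ or $4$.

Given linear orders on the rows and on the columns, say that $ih$ and $i'h'$ \emph{cross} if $i$ precedes $i'$ and $h'$ precedes $h$. The sets without crossings form a regular triangulation, called a \emph{staircase}. Every triangulation of a face with two rows or two columns is a staircase. In particular, $\T$ defines a linear order on the columns by
\begin{equation}\label{order}
g<h \iff \{1g,2h\}\in\T \qquad (g\neq h).
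\end{equation}

\subsection{Flips}

We say that $\T$ has a \emph{flip on} $X$ if the sets $X\setminus\{x\}$ with $x\in X^+$ all belong to $\T$ and have the same link $\mathscr L$. The flip replaces the simplices $\rho\cup\sigma$, where $\rho\in\mathscr L$ and $X^+\not\subseteq\sigma\subseteq X$, by those where $\rho\in\mathscr L$ and $X^-\not\subseteq\sigma\subseteq X$. The order of the flip is the order of $X$.

\begin{prop}\label{effect}
Let $\T'$ be the result of a flip of $\T$ on $X$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item The simplices removed are those containing $X^-$, and the simplices added are those containing $X^+$.
\item If $E\cup X^+\in\T'$ and $X^+\not\subseteq E$, then $E\cup X^-\in\T$.
\item If a path in an added simplex joins two vertices of $X$, then it lies in $X$.
\item The map $M\mapsto (M\setminus X^-)\cup X^+$ is a bijection from the matchings removed to the matchings added.
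\end{enumerate}
\end{prop}

\begin{proof}
Parts (a) and (d) follow from the definition. An added simplex lies in $\rho\cup X$ for some $\rho\in\mathscr L$, and $\rho\cup(X\setminus\{x\})$ is a forest in $\T$ for every $x\in X^+$. This gives (c), and choosing $x\notin E$ gives (b).
\end{proof}

Any two regular triangulations are joined by $O(n^4)$ flips. Indeed, move a height function $\omega$ along a generic segment. The triangulation changes only when the segment crosses the hyperplane $\omega(X^+)=\omega(X^-)$ of a circuit, and it then changes by at most one flip \cite[Chapter~5]{DRS}. There are $O(n^4)$ circuits.

\section{Tools}

Throughout this section $\T$ is a triangulation of $\Delta^3\times\Delta^{n-1}$. Results of \cite{Liu1} are cited with the numbering of the arXiv version.

\subsection{Adding and dropping edges}

\begin{prop}\label{exchange}
Let $\xi\in\T$ be the disjoint union of two trees $A$ and $B$, where $B$ has an edge and $A$ either has an edge or is a single row. Then $\xi\cup\{ih\}\in\T$ for some row $i$ of $A$ and some column $h$ of $B$.
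\end{prop}

\begin{proof}
In the face spanned by the vertices of $A$ and $B$, the simplex $\xi$ has codimension one. Consider the affine function whose value on $ih$ is $\mathbf 1_{i\in A}-\mathbf 1_{h\in A}$. It vanishes on $\xi$ and is positive exactly on the edges described. Such edges exist, so $\xi$ is a facet of a maximal simplex of the face on the positive side.
\end{proof}

We will mostly use two special cases. First, a row $i$ that is missing from a tree $\xi\in\T$ can be \emph{attached}: we have $\xi\cup\{ih\}\in\T$ for some column $h$ of $\xi$. Second, let $e$ be an edge of a maximal simplex $\tau$ such that neither end of $e$ is a leaf. Then $e$ can be \emph{dropped}: $\tau\setminus\{e\}$ lies in a maximal simplex that does not contain $e$.

\begin{prop}\label{criterion}
Let $X$ be a circuit with $X^-\in\T$, and let $x\in X^+$. The following are equivalent.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
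\item $\T$ has a flip on $X$.
\item Every tree in $\T$ that contains $X^-$ contains all but one element of $X^+$.
\item Every maximal simplex that contains $X^-$ but not $x$ contains $X\setminus\{x\}$.
\end{enumerate}
\end{prop}

\begin{proof}
With ``tree'' replaced by ``maximal simplex'', the equivalence of (i) and (ii) is \cite[Proposition~4.10]{Liu1}. This replacement changes nothing. A tree containing $X^-$ contains all vertices of $X$, so if a maximal simplex containing the tree contains a path $X\setminus\{x'\}$, then so does the tree.

Clearly (ii) implies (iii). Conversely, suppose that a maximal simplex contains $X^-$ and misses two elements of $X^+$. If it contains $x$, drop $x$. The result still misses two elements of $X^+$, contrary to (iii).
\end{proof}

\subsection{Rooted trees}

Let $\sigma$ be a tree and $p$ one of its rows. Write $\sigma^p$ for the set of odd edges (first, third, and so on) of the paths in $\sigma$ from $p$ to the other rows of $\sigma$. The next fact is a variant of \cite[Propositions~4.3 and~4.7]{Liu1}.

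\begin{prop}\label{monotone}
Let $\sigma\in\T$ be a tree rooted at the row $p$, and let $\tau\in\T$ contain $\sigma^p$. Let $h$ be a column of $\sigma$ with parent $i$, and let $i'\ne i$ be a row descended from $i$. If $i'h\in\tau$, then $i'h\in\sigma$.

In particular, suppose that $\sigma$ contains all four rows and that $ph\in\sigma$. Then every neighbor of $h$ in $\tau$ is a neighbor of $h$ in $\sigma$.
\end{prop}

\begin{proof}
Suppose that $i'h\in\tau\setminus\sigma$, and consider the cycle that this edge closes in $\sigma$. The half containing $i'h$ consists of $i'h$ and edges of $\sigma^p$, so it lies in $\tau$. The other half lies in $\sigma$. This is impossible.
\end{proof}

The following proposition restates the main tool of \cite{Liu1}.

\begin{prop}\label{sweep}
Let $I$ be a set of at least three rows, and let $p,q\in I$ be distinct. Let $\mc F$ be a nonempty set of trees in $\T$ with rows in $I$, each of which is the union of paths from $p$ to all the other rows of $I\setminus\{q\}$. Then there is $\sigma\in\mc F$ such that $\sigma^p\cup\sigma'\notin\T$ for every other $\sigma'\in\mc F$.
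\end{prop}

\begin{proof}
Restrict $\T$ to the face with rows $I$ and all columns. Consider a step from a maximal simplex $\rho\cup\{e\}$ to an adjacent one $\rho\cup\{e'\}$; the forest $\rho$ has two components. Call it a \emph{$p$-step} if the row of $e'$ lies in the component of $p$, and \emph{free} if $q$ is the only row in its component. Write $\tau\preceq\tau'$ if $\tau'$ can be reached from $\tau$ by $p$-steps and free steps. We use two results of \cite{Liu1}.
\begin{itemize}
\item (Lemma~4.4.) We have $\tau\preceq\tau'\preceq\tau$ if and only if $\tau\cap\tau'$ contains a tree through all rows of $I\setminus\{q\}$.
\item (Propositions~4.2, 4.6 and~4.9.) If $\xi\in\T$ has an edge at $p$, then there is a maximal simplex $\tau_0\supseteq\xi$ with $\tau_0^p\subseteq\xi$ from which every maximal simplex containing $\xi$ can be reached by $p$-steps.
\end{itemize}
By the first, the maximal simplices containing a given $\sigma\in\mc F$ form an equivalence class of $\preceq$, and different members of $\mc F$ give different classes.

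Apply the second to $\xi=\sigma^p$. The paths in $\sigma$ and in $\tau_0$ from $p$ to a row of $\sigma$ both have their odd edges in $\xi$, and two such paths coincide \cite[Proposition~4.7]{Liu1}. Hence $\sigma\subseteq\tau_0$. So $\sigma^p\cup\sigma'\in\T$ implies that the class of $\sigma$ precedes the class of $\sigma'$. It remains to choose $\sigma\in\mc F$ whose class is maximal.
\end{proof}

\section{The upper bound}

The work is in the following statement.

\begin{prop}\label{phase}
Every triangulation can be transformed by $O(n^5)$ flips, each on a circuit through row $4$, into a triangulation that contains no simplex $\{1k,2k,4j\}$ with $j\ne k$.
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}, given Proposition~\ref{phase}]
Apply the proposition with the rows $1,2,3$ in the roles of $1,2,4$. Then apply it with the rows $1,3,4$ in these roles. The second application does not change the simplices that avoid row $4$. The result $\T$ therefore contains no simplex $\{1k,2k,3j\}$ or $\{1k,3k,4j\}$ with $j\neq k$.

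On any two columns $j<k$, the triangulation $\T$ is a staircase for some order of the rows in which $1$ precedes $2$. The missing simplices say that $3$ lies between $1$ and $2$, and that $4$ lies between $1$ and $3$. So this order is always $1,4,3,2$. Hence $\T$ is contained in a staircase, and so it equals that staircase. Staircases are regular, so any two of them are joined by $O(n^4)$ flips.
\end{proof}

\subsection{Rounds}

A \emph{bad tree} with column $k$ is a simplex $P\cup\{1k,2k\}$ of $\T$, where $P$ is a path from $4$ to $k$ other than the edge $4k$. Up to exchanging rows $1$ and $2$, there are three cases:
\[
\text{1. } P=(4,j,1,k),\qquad \text{2. } P=(4,j,3,a,1,k),\qquad \text{3. } P=(4,j,3,k).
\]
There are $O(n^2)$ bad trees in Cases 1 and 3, and $O(n^3)$ in Case 2. We will use the following observation.
\begin{quote}
$(*)$ Suppose $\xi\in\T$ contains $1l$, $2l$ and an edge $4h$ with $h\ne l$, but not $4l$. Then $\xi$ lies in a maximal simplex that contains a bad tree with column $l$.
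\end{quote}
To see this, extend $\xi$ to a maximal simplex and drop $4l$ if it is present. By $(*)$, Proposition~\ref{phase} follows once all bad trees are removed. We remove them one per \emph{round}.

At the start of a round, apply Proposition~\ref{sweep} to the set of bad trees, with all four rows and $(p,q)=(4,3)$. We obtain a bad tree $\sigma=P\cup\{1k,2k\}$ that is \emph{extremal}, meaning that $\sigma^4\cup\sigma'\notin\T$ for every other bad tree $\sigma'$. Let $X=P\cup\{4k\}$, with $X^-=\sigma^4$. The round will end with a flip on $X$.

\begin{claim}\label{clean}
Let $\tau\in\T$ contain $X^-$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item Every neighbor of $j$ in $\tau$ is a neighbor of $j$ in $\sigma$, or is row $3$.
\item If $1l,2l\in\tau$, then $l=k$.
\item If $1k,2k\in\tau$, then any path in $\tau$ from $4$ to $k$ is $P$ or the edge $4k$.
\end{enumerate}
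\end{claim}

\begin{proof}
Part (a) follows from Proposition~\ref{monotone}. In (b) we have $l\ne j$ by (a), so $(*)$ applies to $X^-\cup\{1l,2l\}$, and extremality gives $l=k$. Part (c) is immediate from extremality.
\end{proof}

The flip on $X$ removes $\sigma$ and creates no bad tree. Indeed, a new bad tree with column $l$ would contain $X^+$. Proposition~\ref{effect}(b) and Claim~\ref{clean}(b) would then give $l=k$, which is impossible because $4k\in X^+$.

Call a circuit $Z$ with $Z^-\in\T$ \emph{auxiliary} if $4k\notin Z^-$ and every maximal simplex containing $Z^-$ contains $X^-$ but not $\sigma$.

\begin{claim}\label{aux}
If $Z$ is auxiliary, then no simplex containing $Z^-$ contains a pair $\{1l,2l\}$. A flip on $Z$ does not change the set of bad trees, and $\sigma$ remains extremal.
\end{claim}

\begin{proof}
If such a pair occurs, then $l=k$ by Claim~\ref{clean}(b). By $(*)$, the simplex $Z^-\cup X^-\cup\{1k,2k\}$ lies in a maximal simplex containing a bad tree. This tree must be $\sigma$, a contradiction. By Proposition~\ref{effect}(a,b), the flip neither removes nor adds a simplex containing a pair $\{1l,2l\}$. The bad trees and extremality depend only on such simplices.
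\end{proof}

We now show in each case that if there is no flip on $X$, then there is a flip on an auxiliary circuit. All these circuits pass through row $4$.

\subsection{Case 1: $P=(4,j,1,k)$}

Here $X^-=\{4j,1k\}$. An \emph{obstacle} is a path $R$ from $1$ to $4$, other than $(1,j,4)$ and $(1,k,4)$, such that $R\cup X^-\in\T$. If there is no obstacle, then there is a flip on $X$ by Proposition~\ref{criterion}.

Let $R$ be an obstacle, and let $\xi$ be the tree $R\cup X^-$, with row $2$ attached if it is missing. The path in $\xi$ from $4$ to $k$ is neither $P$ nor $4k$. By Claim~\ref{clean}, row $2$ is therefore adjacent in $\xi$ neither to $j$ nor to a neighbor of row $1$. It follows that
\[
R=(1,c,3,b,4)\ \text{ with } 2b\in\xi,\qquad\text{or}\qquad R=(1,c,3,d,2,b,4),
\]
and that $R$ avoids $j$. In both cases $\xi^1=R^1$.

Choose an obstacle $R$ by Proposition~\ref{sweep}, with all four rows and $(p,q)=(1,2)$. Let $Z=R\cup\{4j,1j\}$ and $Z^-=R^1\cup\{4j\}$, and let $\tau$ be a maximal simplex containing $Z^-$. By Proposition~\ref{monotone} applied to $\xi$, the column $k$ is adjacent in $\tau$ to neither $2$ nor $4$. Also $1k\in\tau$: if $k=c$ this edge is in $R^1$, and otherwise $k$ is a leaf of $\xi$ and hence of $\tau$. Thus $Z$ is auxiliary.

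If $1j\notin\tau$, then the path in $\tau$ from $1$ to $4$ is an obstacle. By the choice of $R$ it is $R$, so $\tau\supseteq Z\setminus\{1j\}$. By Proposition~\ref{criterion} there is a flip on $Z$.

This flip destroys the obstacle $R$, and by Proposition~\ref{effect}(c) it creates none. So the round uses at most $n^2$ auxiliary flips of order $3$ and at most $n^3$ of order $4$.

\subsection{Two steps common to Cases 2 and 3}

We keep the notation of the round.

\begin{claim}\label{rowone}
Let $P_0$ be a path from $4$ to $k$ with rows $1,3,4$, and assume that $\sigma_0=P_0\cup\{2k\}\in\T$. Put $W=\sigma_0^4$. Assume that every maximal simplex containing $W$ contains $X^-$, and that in a simplex containing $W\cup\{2k\}$ any path from $4$ to $k$ is $P_0$ or $4k$.

If $W\cup\{1g,ig\}\in\T$, where $i\in\{3,4\}$ and $ig\neq4k$, then $\{1g,ig\}\subseteq P_0$.
\end{claim}

\begin{proof}
The forest $W\cup\{1g,ig\}$ has at most two components. If it has two, Proposition~\ref{exchange} lets us join them by an edge whose row is not $4$. We obtain a tree $\xi\in\T$ with rows $1,3,4$ that does not contain $4k$, and whose columns are $g$ and the columns of $P_0$.

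Attach row $2$ to $\xi$. By Proposition~\ref{monotone} applied to $\sigma_0$, it attaches at $k$ or at $g$. In the second case $g=k$ by Claim~\ref{clean}(b). So $\xi\cup\{2k\}\in\T$, and hence $P_0\subseteq\xi$. The rows $1$ and $i$ lie on $P_0$ and $\xi$ has no cycle, so the path $(1,g,i)$ lies in $P_0$.
\end{proof}

For the second step, let $\{u,v\}=\{3,4\}$. Let $Q$ be a path $(u,a,v)$ or $(u,a,1,c,v)$, let $x$ be its last edge, and let $h$ be a column not on $Q$. Put
\[
Y=Q\cup\{uh,vh\},\qquad Y^-=Q^u\cup\{vh\},
\]
and assume $Y^-\in\T$. Consider the maximal simplices that contain $Y^-$ but not $x$. Let $\mc R$ be the set of paths from $u$ to $v$, other than $(u,h,v)$, that occur in them.

\begin{claim}\label{extract}
Assume the following.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item Each of these maximal simplices contains $Q\setminus\{x\}$.
\item Each $R\in\mc R$ avoids row $1$ and the columns of $Y$, and $R\cup Y^-\cup\{1a,2b\}\in\T$, where $b$ is the first column of $R$.
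\end{enumerate}
If $\mc R$ is empty, then there is a flip on $Y$. Otherwise, for some $R\in\mc R$ there is a flip on $Z=Q\cup R$ with $Z^-=Q^u\cup R^v$, and $h$ is a leaf adjacent to $v$ in every maximal simplex containing $Z^-$.
\end{claim}

\begin{proof}
The first statement follows from (i) and Proposition~\ref{criterion}. For the second, choose $R\in\mc R$ by Proposition~\ref{sweep}, with $I=\{2,3,4\}$ and $(p,q)=(v,2)$. The tree $\theta=R\cup Y^-\cup\{1a,2b\}$ contains all four rows, has $h$ as a leaf at $v$, and satisfies $\theta^v=R^v\cup\{ua\}\subseteq Z^-$.

Let $\tau$ be a maximal simplex containing $Z^-$. By Proposition~\ref{monotone}, $h$ is a leaf at $v$ in $\tau$, so $Y^-\subseteq\tau$. If $x\notin\tau$, then the path in $\tau$ from $u$ to $v$ belongs to $\mc R$, and by the choice of $R$ it is $R$. Together with (i) this gives $\tau\supseteq Z\setminus\{x\}$. Now apply Proposition~\ref{criterion}.
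\end{proof}

\subsection{Case 2: $P=(4,j,3,a,1,k)$}

Here $X^-=\{4j,3a,1k\}$. We check the hypotheses of Claim~\ref{extract} for $Y=X$, with $u=3$, $v=4$, $h=j$, $Q=(3,a,1,k,4)$ and $x=4k$. Claim~\ref{rowone} applies to $P_0=P$ by Claim~\ref{clean}(c).

Let $\tau$ be a maximal simplex containing $X^-$ but not $4k$. If $2k\in\tau$, then $P\subseteq\tau$ and there is nothing to check. Otherwise, Claims~\ref{clean}(b) and~\ref{rowone} show that $a$ is the only neighbor of row $1$ in $\tau$ that is not a leaf, and that the neighbors of $a$ are $1$ and $3$. This gives (i).

It also shows that the path $R$ in $\tau$ from $3$ to $4$ avoids $1$, $a$ and $k$. If $R\neq(3,j,4)$, then $R$ avoids $j$ by Claim~\ref{clean}(a). If $R$ passes through row $2$, then (ii) holds. If $R=(3,b,4)$, attach row $2$ to the tree $R\cup X^-\cup\{1a\}$. The three parts of Claim~\ref{clean} exclude $j$, $a$ and $k$, so it attaches at $b$. This gives (ii).

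So there is a flip on $X$, or on a circuit $Z=Q\cup R$. The latter is auxiliary, because $j$ is a leaf at $4$ in every maximal simplex containing $Z^-$.

The flip on $Z$ removes the simplex $R\cup X^-$. By Proposition~\ref{effect}(c), it adds no simplex $R'\cup X^-$ in which $R'$ is a path from $3$ to $4$ avoiding row $1$. So the round uses at most $n$ auxiliary flips of order $3$ and at most $n^2$ of order $4$.

\subsection{Case 3: $P=(4,j,3,k)$}

Here $X^-=\{4j,3k\}$. An \emph{obstacle} is a path $Q$ from $4$ to $3$, other than $(4,j,3)$ and $(4,k,3)$, such that $Q\cup X^-\in\T$. If there is no obstacle, then there is a flip on $X$.

Given an obstacle $Q$, attach to the tree $Q\cup X^-$ whichever of the rows $1$ and $2$ are missing. By Claim~\ref{clean}, no column of the resulting tree is adjacent to both $1$ and $2$, and $j$ is adjacent to neither. This leaves two possibilities. The first is that $Q$ avoids $j$ and $k$ and
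\[
Q=(4,a,3)\ \text{ or }\ Q=(4,a,1,c,3),\qquad Q\cup X^-\cup\{1a,2k\}\in\T.
\]
We then call $Q$ a \emph{left} obstacle. The second is the same with rows $1$ and $2$ exchanged, and we then call $Q$ a \emph{right} obstacle. The same argument shows that an obstacle with $Q\cup X^-\cup\{2k\}\in\T$ is left. In the order \eqref{order}, the columns of a left obstacle are smaller than $k$, and those of a right obstacle are larger.

Suppose that there is a left obstacle. Choose a left obstacle $Q$ by Proposition~\ref{sweep}, with $I=\{1,3,4\}$ and $(p,q)=(4,1)$. Let $Y=Q\cup\{3k,4k\}$ and $Y^-=Q^4\cup\{3k\}$. Apply Proposition~\ref{monotone} to the tree $Q\cup X^-\cup\{1a,2k\}$ rooted at $4$. It shows that in every maximal simplex containing $Y^-$, the column $j$ is a leaf at $4$ and the edge $2a$ is absent. In particular $Y$ is auxiliary, so by Claim~\ref{aux} no simplex containing $Y^-$ contains a pair $\{1l,2l\}$.

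We check the hypotheses of Claim~\ref{extract} with $u=4$, $v=3$ and $h=k$. Each $R\in\mc R$ is an obstacle different from $Q$. By the choice of $Q$ it is a right obstacle, so it avoids row $1$ and the columns of $Y$. Let $b$ be its first column. There are two subcases.

\paragraph{Subcase 3.1: $Q=(4,a,1,c,3)$.}
Claim~\ref{rowone} applies to $P_0=Q\cup\{3k\}$. Indeed, take a maximal simplex containing $Y^-\cup\{2k\}$ but not $4k$. Its path from $4$ to $3$ is a left obstacle, and so equals $Q$.

Now let $\tau$ be a maximal simplex containing $Y^-$ but not $x=3c$. Claim~\ref{rowone} excludes $1k\in\tau$, since $3k\in\tau$. It then shows that $a$ is the only neighbor of row $1$ in $\tau$ that is not a leaf. This gives (i), and $R\cup Y^-\cup\{1a\}\in\T$ for each $R\in\mc R$. If row $2$ is missing from this tree, attach it. It cannot attach at $a$ or $c$, which are adjacent to $1$, or at $k$, because $R$ is not left. So it attaches at $b$, and (ii) holds.

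\paragraph{Subcase 3.2: $Q=(4,a,3)$.}
Condition (i) is trivial. Let $R\in\mc R$. If row $2$ is missing from the tree $R\cup Y^-$, attach it. We excluded $2a$ above, and $2k$ is excluded because $R$ is not left, so it attaches at $b$.

Next attach row $1$. It cannot attach at a column of $R$, since these are adjacent to $2$. Suppose that it attaches at $k$. Extend $Y^-\cup\{1k\}$ within $\T$ to a spanning tree of the face with all rows and the columns $a,k$. This tree does not contain $2a$, so it contains the pair $\{1k,2k\}$, a contradiction. So row $1$ attaches at $a$, and (ii) holds.

\bigskip

Thus there is a flip on $Y$, or on a circuit $Z=Q\cup R$. We call a flip of the second kind a \emph{swap}. Its circuit is auxiliary, because every maximal simplex containing $Z^-$ has $k$ as a leaf at $3$ and therefore contains $Y^-$. We record that
\begin{equation}\label{swap}
\text{in a swap, $4a\in Z^-$ and $4b\in Z^+$ with $a<b$.}
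\end{equation}

If there are only right obstacles, run the same argument with rows $1$ and $2$ exchanged. The members of $\mc R$ would then be left obstacles, so $\mc R$ is empty and we flip $Y$.

By Proposition~\ref{effect}(c), none of these flips creates an obstacle, and a flip on $Y$ destroys the obstacle $Q$. So apart from swaps, the round uses at most $n$ auxiliary flips of order $2$ and at most $2n^2$ of order $3$.

\subsection{Counting the flips}

Give a flip of order $m$ the \emph{weight} $n^{4-m}$. Leaving out the swaps, the flips in one round have total weight $O(n^3)$ in Cases 1 and 3, and $O(n^2)$ in Case 2. No flip creates a bad tree, so there are $O(n^2)$ rounds in Cases 1 and 3, and $O(n^3)$ in Case 2. Hence all flips other than swaps have total weight $O(n^5)$. In particular there are $O(n^5)$ of them.

It remains to count the swaps. Every flip passes through row $4$, so the order \eqref{order} never changes. For a matching $M$ that covers row $4$, list its columns in this order, and let $\varphi(M)\in\{1,2,3,4\}$ be the position of the column matched to row $4$. Let $\Phi(\T)$ be the sum of $\varphi(M)$ over all such matchings in $\T$. Then $0\le\Phi(\T)=O(n^4)$.

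A flip of order $m$ replaces $O(n^{4-m})$ matchings as in Proposition~\ref{effect}(d), so it changes $\Phi$ by at most a constant times its weight. By \eqref{swap}, a swap increases $\varphi$ on every matching that it replaces, so it increases $\Phi$ by at least $1$. The number of swaps is therefore at most $O(n^4)+O(n^5)$. In particular every round ends, and Proposition~\ref{phase} is proved. \qed

\section{The lower bound}

We now prove Theorem~\ref{lower}, which contains the lower bound in Theorem~\ref{main}.

\subsection{Arcs and squares}

Fix $\epsilon=1/10$ and write $h^\pm=h\pm\epsilon$. We use eighteen \emph{values}:
\[
\text{\emph{short}: } \pm4,\ \pm5,\ \pm6^-,\ \pm6^+,\ \pm7^-,\ \pm7^+;\qquad
\text{\emph{long}: } \pm10,\ \pm11,\ \pm12.
\]
Let $\bar y$ be the integer nearest to a value $y$. The \emph{color} of a short value is $|\bar y|\in\{4,5,6,7\}$.

For each pair of rows $\{p,q\}$ and each value $y$, take a column $f_{pq}^y=f_{qp}^{-y}$. This gives $6\cdot18=108$ columns. The edge joining row $p$ to $f_{pq}^y$ is called the \emph{arc} $p\arc{y}q$. Its \emph{reverse} is the arc $q\arc{-y}p$, which has the same column. It may help to think of the arc as the half-space $x_p-x_q\ge y$ of $\mathbb R^4$.

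We may assume $n\ge108$. Let $N=\lfloor n/108\rfloor$, and let the $n$ columns of the product consist of at least $N$ copies of each of these $108$ columns.

Let $p,q,r,s$ be the four rows. Two paths $p\arc{y}q\arc{z}r$ and $p\arc{y'}s\arc{z'}r$ with positive short values form a \emph{square} if one of the following holds:
\begin{itemize}
\item $y$ and $z$ have different colors, and $(y',z')$ is a permutation of $(y,z)$;
\item each of the two paths has the colors $6$ and $7$, in some order.
\end{itemize}
The path whose middle row has the smaller number is declared to be the \emph{upper} path if $\bar z=\bar z'$, and the \emph{lower} path otherwise. A directed cycle of arcs is \emph{negative} if it is
\begin{itemize}
\item a triangle whose values have negative sum,
\item a $4$-cycle whose rounded values $\bar y$ have negative sum, or
\item the $4$-cycle that goes along the lower path of a square and returns along the reverse of the upper path.
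\end{itemize}

\begin{prop}\label{weave}
Let $p\arc{y}q\arc{z}r$ have short values of the same sign and of different colors, and let $s$ be the fourth row. Then for some permutation $(y',z')$ of $(y,z)$, the cycle $p\to q\to r\to s\to p$ with values $y,z,-z',-y'$ is negative. If $y,z$ are positive with colors $6$ and $7$, we may instead take $(y',z')$ to be a permutation of $(6^-,7^-)$.
\end{prop}

\begin{proof}
Each of the two permutations gives a square, from $p$ to $r$ if $y>0$ and from $r$ to $p$ if $y<0$. The path through $s$ is upper in one of the two squares and lower in the other.
\end{proof}

\subsection{A triangulation}

In a set of arcs, call an arc \emph{doubled} if its reverse is also present, and \emph{single} otherwise. A \emph{legal tree} is a set $\sigma$ of arcs that is a tree in $K_{4,n}$ and satisfies two conditions. First, it uses at most one column for each pair of rows. Second, whenever a single arc $p\to q$ of $\sigma$ ends at a row $q$ of $\sigma$, the directed cycle that it forms with the doubled arcs is negative.

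\begin{prop}\label{exists}
Some triangulation of $\Delta^3\times\Delta^{n-1}$ contains every legal tree.
\end{prop}

\begin{proof}
Let $\omega_0$ be $\bar y/2$ on each arc of value $y$, and a very large constant on the edges that are not arcs. Let $\omega_1$ be $(y-\bar y)/(2\epsilon)$ on each arc of value $y$, and $0$ elsewhere. Let $\mathscr S$ be the regular subdivision given by $\omega_0$. Its maximal cells are the connected graphs of the form
\[
C(x)=\{\,ih : \text{$i$ maximizes } x_i-\omega_0(ih)\,\},\qquad x\in\mathbb R^4,
\]
where $x$ is taken up to adding a constant to all coordinates \cite{DS}. For $x$ in a fixed bounded set, $C(x)$ consists of the arcs $p\arc{y}q$ with $x_p-x_q\ge\bar y$.

Call $x$ \emph{special} if $(x_p,x_q,x_s,x_r)=(\bar y+\bar z,\bar z,\bar z',0)$ for some square. The point $x$ determines $p$, $r$, the two colors, and which of $q$ and $s$ is on the upper path. Name the rows so that $q$ is. Let $\chi$ be the indicator function of the arcs from $p$ to $q$, and put
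\[
\omega_x=\omega_1+\lambda\chi,\qquad
\lambda=\begin{cases}5&\text{if the colors are $6$ and $7$,}\\ 1/2&\text{otherwise.}\end{cases}
\]
If $x$ is not special, put $\omega_x=\omega_1$. Refine each maximal cell $C(x)$ regularly by $\omega_x$.

We check that these refinements agree on common faces. A circuit of order $4$ in $C(x)$ determines $x$, so a common face of two maximal cells contains only circuits of order at most $3$. It is therefore enough to show, for special $x$, that $\omega_x$ and $\omega_1$ compare the two halves of every such circuit in $C(x)$ in the same way.

A circuit of order $2$ uses two columns for the same pair of rows, so $\chi$ has the same sum on its two halves. A circuit of order $3$ cannot use the pair $\{q,s\}$, because $|x_q-x_s|\le3$. So it uses the pair $\{p,r\}$, and $x_p-x_r\in\{10,11,12\}$. Then exactly one of the two colors is $6$ or $7$. The sums of $\omega_1$ on the two halves differ by $1$, and those of $\lambda\chi$ by at most $1/2$. This proves the agreement. We obtain a subdivision, which we refine to a triangulation.

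Now let $\sigma$ be a legal tree. Choose $x$ with $x_p-x_q=\bar y$ on each doubled arc $p\arc{y}q$, and with low enough coordinates on the rows missing from $\sigma$. Then $\sigma\subseteq C(x)$. So $\sigma$ lies in a maximal cell of $\mathscr S$, which we again call $C(x)$. Intersect this cell with the face spanned by the rows and columns of $\sigma$. The result consists of $\sigma$ and the reverses of those single arcs whose cycles have rounded sum zero.

Let $X^-$ be the set of arcs of such a cycle, and $X^+$ the set of their reverses. We claim that $\omega_x(X^-)<\omega_x(X^+)$. For a triangle this inequality holds for $\omega_1$, because the triangle is negative, and hence it holds for $\omega_x$. A $4$-cycle comes from a square whose special point is $x$. The term $\lambda\chi$ contributes $-\lambda$ to $\omega_x(X^-)-\omega_x(X^+)$. The term $\omega_1$ contributes at most $4$ if $\lambda=5$, and $0$ otherwise. This proves the claim.

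By the claim, each of these reverse arcs is lifted strictly above the hyperplane spanned by the lift of $\sigma$. So $\sigma$ is a cell of the subdivision. Being a simplex, it belongs to the triangulation.
\end{proof}

\subsection{A family that blocks all small flips}

In this subsection we fix one copy of each of the $108$ columns.

A \emph{threat} is a directed path of two or three arcs through distinct rows, or a directed triangle. We denote a path by its values, as in $(y,z)$ or $(y,z,w)$, and a triangle by $\tri{y,z,w}$, up to rotation. Each threat defines a circuit $X$. The half $X^-$ consists of the arcs of the threat. The half $X^+$ consists of the reverses of all arcs but the last, together with the edge from the first row to the column of the last arc.

A \emph{threat to} a legal tree $\sigma$ is a threat whose arcs lie in $\sigma$ and, except possibly for the last, are doubled. A legal tree \emph{blocks} a threat if it contains $X^-$ and misses two elements of $X^+$. For a path, the last edge of $X^+$ is not an arc. So a legal tree containing the arcs of a path blocks it as soon as some arc other than the last is single.

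We use four kinds of trees. In each of them $p,q,r,s$ are the four rows in any order. An arc in brackets may be omitted, together with the threats that involve it.

\begin{description}
\item[A.] Doubled: $q\arc{z}r$, $p\arc{t}r$. Single: $p\arc{y}q$, $[r\arc{w}s]$. It is legal if $y+z-t<0$. The threats to it are
\[
(t,-z),\ (z,-t),\ (-t,y),\ (t,w),\ (z,w),\ \tri{y,z,-t}.
\]
\item[B.] Doubled: $p\arc{y}q$, $p\arc{y'}s$, $s\arc{z'}r$. Single: $q\arc{z}r$, $[r\arc{w}p]$. It is legal if the cycle $p\to q\to r\to s\to p$ is negative and, when $w$ is present, $y'+z'+w<0$. The threats to it are
\begin{gather*}
(y,z),\ (y',z'),\ (-z',-y'),\ (-y,y'),\ (-y',y),\ (z',w),\\
(-y,y',z'),\ (-y',y,z),\ (-z',-y',y),\ \tri{y',z',w}.
\end{gather*}
\item[C.] Doubled: $q\arc{z}r$, $p\arc{y'}s$, $s\arc{z'}r$. Single: $p\arc{y}q$. It is legal if the cycle $p\to q\to r\to s\to p$ is negative. The threats to it are
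\begin{gather*}
(y',z'),\ (-z',-y'),\ (z',-z),\ (z,-z'),\ (-y',y),\\
(y',z',-z),\ (z,-z',-y'),\ (-z',-y',y).
\end{gather*}
\item[D.] Doubled: $q\arc{z}r$, $q\arc{g}s$, $p\arc{\ell}s$. Single: $p\arc{y}q$, $r\arc{w}s$. It is legal if $y+g-\ell<0$ and $z+w-g<0$. The threats to it are
\begin{gather*}
(z,w),\ (-g,z),\ (-z,g),\ (\ell,-g),\ (g,-\ell),\ (-\ell,y),\\
(\ell,-g,z),\ (-z,g,-\ell),\ \tri{y,g,-\ell},\ \tri{z,w,-g}.
\end{gather*}
\end{description}

From now on $h\in\{6,7\}$, $g\in\{4,5\}$ and $\ell=h+g$, and $v$ is a positive value of color $13-h$. A threat is \emph{proper} if its values are short and any two consecutive values of the same sign have different colors. For triangles this condition is read cyclically. The \emph{thin} triangles are
\[
\tri{h^-,g,-\ell},\qquad \tri{g,h^-,-\ell},\qquad \tri{-h^+,-g,\ell},\qquad \tri{-g,-h^+,\ell}.
\]
Each has sum $-\epsilon$. A threat is \emph{admissible} if it belongs to one of the following classes.
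\begin{enumerate}
\item Proper paths $(y,z)$ or $(y,z,w)$ in which $y$ and $z$ are not both positive.
\item Proper paths $(y,z)$ in which $y$ and $z$ are both positive.
\item Paths $(h^-,v,w)$ with $w$ short and negative.
\item Thin triangles, and proper triangles with at least two negative values.
\item Paths formed by two consecutive arcs of a thin triangle, one of which is long.
\item Paths $(\ell,-g,v)$ and $(-v,g,-\ell)$.
\item The first three arcs of a negative cycle with values $y,z,-z',-y'$, where $y,z$ are positive short values of different colors and $(y',z')$ is a permutation of $(y,z)$.
\end{enumerate}
Note that every proper path with two arcs is admissible.

\begin{prop}\label{closure}
Every admissible threat is blocked by a legal tree, all threats to which are admissible.
\end{prop}

\begin{proof}
We go through the classes. A path to be blocked is always named $p\to q\to r$ or $p\to q\to r\to s$, except in class~5.

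\emph{Class 1.} Use A, with a positive short value $t$ whose color differs from those of $y$, $z$ and, if it is present, $w$. This is possible because there are four colors. We have $y+z\le 3+\epsilon<t$, so the tree is legal. The paths that threaten it are proper and have two arcs. The triangle $\tri{y,z,-t}$ is proper and lies in class~4.

\emph{Class 2.} Use C, with $(y',z')$ a permutation of $(6^-,7^-)$. If $y,z$ have the colors $6$ and $7$, Proposition~\ref{weave} gives a choice for which the tree is legal. Otherwise $\bar y+\bar z\le12$, and either choice works. The threat $(y',z',-z)$ is in class~3. The other threats are in classes 1 and~2.

\emph{Class 3.} Use D, with $y=h^-$, $z=v$, and $g$ different from the color of $w$. We have $y+g-\ell=-\epsilon$ and $z+w-g\le 7+\epsilon-8$, so the tree is legal. The first three threats listed for D are in class~1, the next three in class~5, the next two in class~6, and the two triangles in class~4.

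\emph{Classes 4 and 5.} Write the triangle as $\tri{y,z,w}$ on $p\to q\to r\to p$, where $y$ and $z$ are short, of the same sign and of different colors. For a proper triangle take $y$ and $z$ negative. In all cases $y+z+w<0$. Use B with the arc $w$, and with the permutation $(y',z')$ of $(y,z)$ given by Proposition~\ref{weave}. The tree is legal. The arcs $z$ and $w$ are single, so it blocks the triangle and the paths $(z,w)$ and $(w,y)$. This covers both classes.

The threat $\tri{y',z',w}$ is again in class~4, and $(z',w)$ is in class 1 or~5. The other paths with two arcs are proper. The paths $(-y,y',z')$ and $(-y',y,z)$ are in class~1. Finally, $(-z',-y',y)$ is in class~1 if $y>0$. If $y<0$ it is in class~7, since it consists of three arcs of the negative cycle $r\to s\to p\to q\to r$.

\emph{Class 6.} For $(\ell,-g,v)$, use A with $t=h^+$. Its triangle $\tri{\ell,-g,-h^+}$ is thin, so the tree is legal. The path $(-h^+,\ell)$ is in class~5, and the other four paths are proper.

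For $(-v,g,-\ell)$, use A with $t=h^-$. Its triangle $\tri{-v,g,-h^-}$ is proper and has negative sum. The paths $(h^-,-\ell)$ and $(g,-\ell)$ are in class~5, and the other three are proper.

\emph{Class 7.} Use B without the arc $w$. It is legal and contains the path, and the arc $z$ is single. Since $y,z>0$, the threats to it are in classes 1 and~2.
\end{proof}

Let $\K$ consist of one such tree for each admissible threat.

\begin{prop}\label{frozen}
Let $\T$ be a triangulation containing $\K$. If a flip of $\T$ on a circuit $X$ removes a member of $\K$, then $X$ has order $4$ and its columns are among the $108$ chosen ones.
\end{prop}

\begin{proof}
Suppose that $\sigma\in\K$ is removed. Then $X^-\subseteq\sigma$, which proves the statement about columns. By Proposition~\ref{criterion}, $\sigma$ contains a path $X\setminus\{x\}$ with $x\in X^+$. Read this path from the row of $x$. Its odd edges form $X^-$. They are consecutive arcs, and all but the last are doubled in $\sigma$. The last arc is not directed to the row from which the previous arc starts, because $\sigma$ has only one column for each pair of rows.

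So if $X$ has order $2$ or $3$, it is the circuit of a threat to $\sigma$. This threat is admissible, so a member of $\K$ blocks it. That contradicts Proposition~\ref{criterion}.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

A \emph{transversal} is a choice of one copy of each of the $108$ columns. Each transversal carries a copy of $\K$, and the triangulation $\T$ of Proposition~\ref{exists} contains all these copies.

Choose a matching $\{pf,qf'\}$ contained in a member of $\K$. Order the rows so that $p$ precedes $q$, and order the columns so that all copies of $f'$ precede all copies of $f$. The resulting staircase $\T'$ contains no copy of this matching, and hence no copy of $\K$.

Consider any sequence of flips from $\T$ to $\T'$. For each transversal, some flip is the first to remove a member of its copy of $\K$. By Proposition~\ref{frozen}, this flip has order $4$, and its four columns belong to the transversal. A given set of four columns lies in at most a fraction $N^{-4}$ of all transversals. The sequence therefore contains at least $N^4$ flips of order $4$. \qed

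\end{document}
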